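\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Thermal decay of discrete breathers in a polyethylene chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rate at which thermal phonons drain a discrete breather of the
trans-zigzag polyethylene chain is found exactly, to first order in the
temperature. The breather converts acoustic phonons into optic ones.
A formula for the lost power and an upper bound on it are proved for
breathers of any amplitude. For small breathers the conversion stays
strong, and the relative loss rate is obtained in closed form. It equals
$3.0\times10^{-3}$ ps$^{-1}$ per kelvin.
\end{abstract}
\maketitle

\section{Introduction}

Discrete breathers (DBs) are time-periodic, spatially localized motions of
nonlinear lattices \cite{ST,MA}. Savin and Manevitch \cite{SM} found them
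numerically in a model of crystalline polyethylene (PE), at frequencies
$820$--$839$ cm$^{-1}$ just below the optic band. They also observed that
these DBs occur in a thermalized chain but do not last there: at $10$ K a
breather lost half of its energy in $20$ ps. They used the finite lifetime
to explain how the breather content depends on temperature. Manevitch,
Savin and Lamarque \cite{MSL} later derived envelope equations for the DBs
and measured the lifetime in simulations between $1$ and $20$ K.

Cretegny, Aubry and Flach \cite{CAF} showed that phonon scattering by a DB
is inelastic when several channels are open, and that it can drain the
breather. The elastic case is treated in \cite{FMF}. Growth and decay among
phonons have been studied for the discrete nonlinear Schr\"odinger equation
\cite{JA,Ru}, and thermal lifetimes have been simulated for simple chains
\cite{RSL,ABF}. We know of no derivation of the decay rate for the PE chain.

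Here we derive this rate for the full three-dimensional Hamiltonian of
\cite{SM}, with no adjustable parameter. Theorem~1 gives the power lost at
first order in the temperature $T$ by any DB in the observed frequency
range, and bounds it independently of the amplitude. Theorem~2 solves the
scattering problem for small DBs. Such a breather converts up to $80\%$ of
the acoustic phonons arriving near $177$ cm$^{-1}$, however small it is, so
the golden rule does not give its decay rate. The exact rate is the
golden-rule value times $\tanh(\pi\sigma)/\pi\sigma$, with $\sigma=0.458$.
The theorems concern the leading order in $T$ at fixed time. Their
extrapolation to a half-life, made at the end, is not proved.

\section{Model of the chain in the PE crystal}

We use the model and the local coordinates of \cite{SM}. The $n$th CH$_2$
group has transversal, out-of-plane and longitudinal displacements
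$u_n,v_n,w_n$, and
\begin{equation}
H=\sum_n\Big\{\tfrac12M(\dot u_n^2+\dot v_n^2+\dot w_n^2)
+V(\rho_n)+U(\theta_n)+W(\delta_n)+Z(u_n,v_n,w_n)\Big\}.
\label{H}
\end{equation}
Here $\rho_n$, $\theta_n$, $\delta_n$ are the bond length, valence angle and
torsion angle. The potentials are
\begin{gather*}
V=D_0\big[1-e^{-\alpha(\rho-\rho_0)}\big]^2,\qquad
U=\tfrac12\gamma(\cos\theta-\cos\theta_0)^2,\qquad
W=C_1+C_2\cos\delta+C_3\cos3\delta,\\
Z=\varepsilon_w\sin^2\frac{\pi w}{l_z}
+\frac{K_u}{2}\Big(1+\varepsilon_u\sin^2\frac{\pi w}{l_z}\Big)
\Big[u-\frac{l_x}{2}\Big(1-\cos\frac{\pi w}{l_z}\Big)\Big]^2
+\frac{K_v}{2}\Big(1+\varepsilon_v\sin^2\frac{\pi w}{l_z}\Big)v^2 ,
\end{gather*}
with $l_x=c\rho_0$, $l_z=s\rho_0$, $c=\cos(\theta_0/2)$ and
$s=\sin(\theta_0/2)$. In kJ/mol and \AA, $\rho_0=1.53$, $\theta_0=113^\circ$,
$D_0=334.72$, $\alpha=1.91$, $\gamma=130.122$, $C_1=8.37$, $C_2=1.675$,
$C_3=6.695$, $K_u=2.169513$, $K_v=13.683865$ and $\varepsilon_w=0.1490124$.
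The values of $\varepsilon_u$ and $\varepsilon_v$ play no role below.

We set $M=1$ and fix the time unit by the optic band edge $838.69$
cm$^{-1}$ of \cite{SM}. The unit of time is then $0.3746$ ps, and that of
frequency is $14.172$ cm$^{-1}$. All decimal numbers derived below are
rounded values of explicit expressions in the parameters.

The Hamiltonian is even in $v$. Hence planar motions ($v=0$) are invariant,
and out-of-plane perturbations of them decouple at linear order. For a
planar motion the torsion energy is constant, and
\[
\rho_n\cos\varphi_n=l_x-u_n-u_{n+1},\qquad
\rho_n\sin\varphi_n=l_z+w_{n+1}-w_n,\qquad
\theta_n=\varphi_{n-1}+\varphi_n ,
\]
where $\varphi_n$ is the inclination of the bond. The Hamiltonian is also
invariant under the reflection $(u_n,v_n,w_n)\mapsto(u_{-n},v_{-n},-w_{-n})$.

By a DB we mean a planar solution $B(t)$ of period $2\pi/\omega$ with
$|B_n(t)|=O(e^{-\mu|n|})$ for some $\mu>0$. We require that no bond
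collapses and no angle reaches $0$ or $\pi$, so that $H$ is analytic near
the orbit.

\section{Linear oscillations of the zigzag and their resonance}

We need the stiffness matrix about a uniform state $u_n=u$, $w_n=0$. Let a
bond vector change by $r$ along itself and by $p$ across itself. To second
order, its length changes by $r+p^2/2\rho$ and its inclination by
$p/\rho-rp/\rho^2$. For a wave $(\hat u,-i\hat w)e^{iqn}$ the amplitudes of
$r$ and $p$ are $2\mathbf r\cdot(\hat u,\hat w)$ and
$2\mathbf p\cdot(\hat u,\hat w)$, where
\[
\mathbf r=\big(-\cos\varphi\cos\tfrac q2,\ \sin\varphi\sin\tfrac q2\big),\qquad
\mathbf p=\big(\sin\varphi\cos\tfrac q2,\ \cos\varphi\sin\tfrac q2\big).
\]
With $X=\cos^2(q/2)$, the planar stiffness matrix is therefore
\begin{equation}
\hat D(q)=4V''\mathbf r\mathbf r^T
+4\Big(\frac{V'}{\rho}+\frac{4XU''}{\rho^2}\Big)\mathbf p\mathbf p^T
-\frac{8U'}{\rho^2}(\mathbf r\mathbf p^T+\mathbf p\mathbf r^T)+Z''.
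\label{hess}
\end{equation}
At $u=0$ we have $V'=U'=0$, $V''=K_1=2442.18$, $U''/\rho_0^2=K_2=47.100$ and
$Z''=\mathrm{diag}(K_u,K_w)$, where $K_w=2\pi^2\varepsilon_w/l_z^2=1.807$.
The trace and determinant are
\[
\mathsf t=6796.82-3587.38X+294.45X^2,\qquad
\mathsf d=14741-8862X+449X^2+7.3617\times10^6X^2(1-X).
\]
The eigenvalues $\omega_a^2(q)<\omega_o^2(q)$ give the acoustic and optic
branches. Put $\omega_-=\omega_o(0)=59.178$ and
$\omega_+=\omega_o(\pi)=82.430$. We write $[\nu_1,\nu_2]$ for the acoustic
band, which is $19.05$--$229.54$ cm$^{-1}$, and recall that the torsional
band is $52.43$--$249.43$ cm$^{-1}$ \cite{SM}. The stiffness operator of the
chain at rest is denoted by $D$.

\medskip\noindent{\bf Lemma 1.} {\it
(a) $\omega_o'(q)>0$ for $0<q<\pi$, and
$\omega_o^2=\omega_-^2+\kappa q^2+O(q^4)$ with $\kappa=223.6$. Also
$\nu_1>0$ and $\nu_2<17.8<\omega_+-\omega_-$.

(b) The equation $\omega_o(q)-\omega_a(q)=\omega_-$ has exactly one root
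$q_*$ in $[0,\pi]$. At this root
\begin{equation}
q_*=1.700,\quad \omega_a=\nu_*=12.477,\quad \omega_o=71.655,\quad
\omega_a'=-10.91,\quad \omega_o'=13.42 .
\label{res}
\end{equation}

(c) The acoustic waves of frequency $\nu_*$ have wave numbers $\pm q_*$ and
$\pm q'$, with $0<q'<q_*$. Their group velocities are nonzero.}

\medskip\noindent{\it Proof.}
(a) On $0\le X\le1$ we have $\mathsf t\ge3503$ and
$\mathsf d\le1.106\times10^6$, so $\omega_o^2\ge3150$ and the branches are
separated. Also $\mathsf t_X\le-2998$ and $\mathsf d_X\ge-7.38\times10^6$.
Hence
\[
(\omega_o^2-\omega_a^2)\,\partial_X\omega_o^2
=\mathsf t_X\,\omega_o^2-\mathsf d_X<0 .
\]
This gives the monotonicity and, at $X=1$, the value of $\kappa$. Finally,
$K_w\le\omega_a^2\le\mathsf d/\omega_-^2<316$.

(b) Since $(\omega_o-\omega_a)^2=\mathsf t-2\sqrt{\mathsf d}$ and
$\mathsf t>\omega_-^2$, the equation is equivalent to
$(\mathsf t-\omega_-^2)^2-4\mathsf d=0$. This quartic in $X$ has the signs
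$+,-,+,-,+$ at $X=-\infty,-1,0,1,+\infty$. So it has exactly one root in
$[0,1]$, namely $X_*=0.43557$, and (\ref{res}) follows.

(c) The cubic $\nu_*^4-\mathsf t\nu_*^2+\mathsf d$ is positive at
$X=-\infty$ and negative at $X=0$ and $X=1$. It vanishes with positive slope
at $X_*$. Its roots are thus a negative one, $X_*$, and one in $(X_*,1)$,
and all three are simple. $\square$

\medskip
The resonant frequencies are $177$ and $1016$ cm$^{-1}$, and the two resonant
waves travel in opposite directions. They are coupled by
$D^{(1)}=\partial_uD$, the derivative along the uniform states at $u=0$. To
compute it we use $\rho_u=-2c$, $\varphi_u=2s/\rho_0$,
$\partial_\varphi\mathbf r=\mathbf p$, $\partial_\varphi\mathbf p=-\mathbf r$,
$V'''=-3\alpha K_1$ and $U'''=3U''\cot\theta_0$. Then (\ref{hess}) gives
\begin{align*}
\hat D^{(1)}={}&24c\alpha K_1\,\mathbf r\mathbf r^T
+\frac{64XK_2(c+3s\cot\theta_0)-8cK_1}{\rho_0}\,\mathbf p\mathbf p^T\\
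&+\frac{8s[K_1-4K_2(1+X)]}{\rho_0}(\mathbf r\mathbf p^T+\mathbf p\mathbf r^T)
-\mathrm{diag}\Big(0,\frac{\pi^2K_ul_x}{2l_z^2}\Big).
\end{align*}
At $q_*$ the unit eigenvectors of $\hat D$ are $e_a=(0.86632,0.49948)$ and
$e_o=(-0.49948,0.86632)$. The coupling constant is
\begin{equation}
g=e_o^T\hat D^{(1)}(q_*)\,e_a=-119-432+4691-2=4138 .
\label{g}
\end{equation}

\section{Localized nonlinear vibrations of small amplitude}

We need exact small DBs with an error estimate. Their leading-order profile
was found formally in \cite{MSL}. The proof below is an auxiliary reduction
of a standard kind (compare \cite{Ja,BPP}).

Uniform motions $u_n=u(t)$, $w_n=0$ form an oscillator with the potential
\[
\Phi(u)=V(\rho)+2\gamma s^4\big(1-\rho_0^2/\rho^2\big)^2+\tfrac12K_uu^2,
\qquad \rho^2=(l_x-2u)^2+l_z^2 .
\]
Its derivatives at $u=0$ are $\Phi_2=\omega_-^2=3502.1$, $\Phi_3=4934$ and
$\Phi_4=-127985$. We define
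\begin{equation}
\beta=\frac{5\Phi_3^2}{24\Phi_2}-\frac{\Phi_4}{8}=17446,\qquad
a=\sqrt{2\kappa/\beta}=0.1601\ \text{\AA}.
\label{a}
\end{equation}
Let $\mathbf e$ be the unit vector along $u$, and let
$\|b\|=\sup_ne^{\epsilon|n|/2}|b_n|$.

\medskip\noindent{\bf Lemma 2.} {\it
For all small $\epsilon>0$ there is a DB
$B_n=\sum_{m\ge0}b_n^m\cos m\omega t$ with
$\omega^2=\omega_-^2-\kappa\epsilon^2$ and
\begin{equation}
\|b^1-\epsilon a\sech(\epsilon n)\mathbf e\|+\sum_{m\ne1}\|b^m\|=O(\epsilon^2).
\label{B}
\end{equation}
Its energy is $E=\omega_-^2a^2\epsilon+O(\epsilon^2)$.}

\medskip\noindent{\it Proof.}
We work with reflection-symmetric planar sequences. The norm
$\sum_m\|b^m\|$ is submultiplicative and the forces are analytic and of
finite range. So the nonlinearity is analytic near zero, uniformly in
$\epsilon$.

Since $\nu_1>0$ and $2\omega>\omega_+$, the operators
$(D-m^2\omega^2)^{-1}$ with $m\ne1$ have kernels that decay at a fixed
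exponential rate and are of size $O((1+m^2)^{-1})$. Put $b^1=\epsilon A$
with $A$ in a fixed ball. The contraction principle gives the other
harmonics as analytic functions of $A$, of total norm $O(\epsilon^2)$.
The remaining equation is
\begin{equation}
A=\epsilon^2(D-\omega^2)^{-1}\big[\mathcal C(A,A,A)+\epsilon\mathcal R(A)\big].
\label{red}
\end{equation}
Here $\mathcal R$ and its derivative are bounded. The map $\mathcal C$ is
symmetric, trilinear and translation invariant, with an exponentially
decaying kernel. On the constant sequence $\mathbf e$ it is computed from the
oscillator $\Phi$, whose zeroth and second harmonics at unit amplitude are
$-\Phi_3/4\Phi_2$ and $\Phi_3/12\Phi_2$. This gives
$\mathcal C(\mathbf e,\mathbf e,\mathbf e)=\beta\mathbf e$.

By Lemma 1(a), the only poles of $(\hat D(q)-\omega^2)^{-1}$ near the real
axis are $q=\pm i\epsilon+O(\epsilon^3)$. A shift of the Fourier contour
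shows that the kernel of $(D-\omega^2)^{-1}$ is
$(2\kappa\epsilon)^{-1}e^{-\epsilon|n|}\mathbf e\mathbf e^T
+O(e^{-3\epsilon|n|/4})$. Thus, in operator norm,
\[
\epsilon^2(D-\omega^2)^{-1}=\mathcal K+O(\epsilon),\qquad
(\mathcal Kf)_n=\frac{\epsilon}{2\kappa}\sum_{n'}e^{-\epsilon|n-n'|}
\mathbf e\mathbf e^Tf_{n'} .
\]
The function $\psi=a\sech x$ satisfies $\kappa(\psi-\psi'')=\beta\psi^3$.
Comparing sums with integrals, we see that $A^0=\psi(\epsilon n)\mathbf e$
solves (\ref{red}) up to $O(\epsilon)$.

The operator $\mathcal L=3\mathcal K\mathcal C(A^0,A^0,\cdot)$ is compact. We
claim that $(1-\mathcal L)^{-1}$ is bounded uniformly in small $\epsilon$.
Otherwise there are $f_\epsilon$ of norm one with
$\|f_\epsilon-\mathcal Lf_\epsilon\|\to0$ along a sequence $\epsilon\to0$. As
functions of $x=\epsilon n$, the $\mathcal Lf_\epsilon$ are parallel to
$\mathbf e$, even, uniformly Lipschitz and $O(e^{-|x|})$. A subsequence
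converges in the weighted norm to $f(x)\mathbf e$, where $f\ne0$ is even and
$f-f''=6f\sech^2x$. But every decaying solution of this equation is a
multiple of the odd function $\psi'$. This proves the claim.

The contraction principle now solves (\ref{red}) within $O(\epsilon)$ of
$A^0$, which is (\ref{B}). At $t=0$ the velocities vanish, and
$E=\frac12\omega_-^2\epsilon^2a^2\sum_n\sech^2\epsilon n+O(\epsilon^2)$.
$\square$

\section{Thermal phonons as the cause of breather decay}

In this section $B$ is a DB of any amplitude with
\begin{equation}
\tfrac23\omega_+<\omega<\omega_-,\qquad\text{that is,}\qquad
779\ \text{cm}^{-1}\lesssim\omega<838.69\ \text{cm}^{-1}.
\label{win}
\end{equation}
This range contains all frequencies observed in \cite{SM}. Small
perturbations of $B$ obey
\begin{equation}
\ddot y+Dy+F(t)y=0,\qquad F(t)=\sum_kF_ke^{-ik\omega t}.
\label{lin}
\end{equation}
The matrix $F(t)$ is real, symmetric, of finite range, smooth in $t$, and
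$O(e^{-\mu|n|})$ together with its time derivatives.

\subsection{Scattering states}

We seek solutions $y=\sum_my^me^{-i(\nu+m\omega)t}$ with $0<\nu<\omega/2$.
By (\ref{win}), only two harmonics can propagate: $m=0$ in the acoustic or
torsional band, and $m=1$ in the optic band. Indeed, for $m=-1$ the
frequency $\omega-\nu$ lies in the gap. For all other $m$ we have
$|\nu+m\omega|>3\omega/2>\omega_+$.

Label the propagating waves by $j$. Wave $j$ has harmonic $m_j\in\{0,1\}$,
frequency $\zeta_j=\nu+m_j\omega$, group velocity $\omega_j'$ and unit
polarization $e_j$. We normalize it as
\[
\phi_j(n)=(2\zeta_j|\omega_j'|)^{-1/2}e_je^{iq_jn}.
\]
A threshold is a value of $\nu$ at which some $\omega_j'$ vanishes. There
are finitely many. Away from them, a shift of the Fourier contour shows that
$G^m=[D-(\nu+m\omega+i0)^2]^{-1}$ has the kernel
\begin{equation}
G^m_{nn'}=i\sum_{j:\,m_j=m}\chi_j(n-n')\,\phi_j(n)\phi_j(n')^\dagger
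+\tilde G^m_{n-n'} .
\label{G}
\end{equation}
Here $\chi_j(n)$ is the indicator of $n\omega_j'>0$, and $\tilde G^m$ decays
exponentially. Moreover,
\begin{equation}
G^m-G^{m\dagger}=i\sum_{j:\,m_j=m}\phi_j\phi_j^\dagger .
\label{ImG}
\end{equation}

Let $\mathsf G=\oplus_mG^m$ and $(\mathsf Fy)^m=\sum_kF_ky^{m-k}$. The
scattering state $y_j$ and the scattering matrix are defined by
\begin{equation}
y_j=\phi_j-\mathsf G\mathsf Fy_j,\qquad
S_{ij}=\delta_{ij}-i\langle\phi_i,\mathsf Fy_j\rangle .
\label{LS}
\end{equation}
The scalar product is antilinear in its first argument. By (\ref{G}),
$S_{ij}$ is the amplitude of the outgoing wave $i$.

The operator $\mathsf G\mathsf F$ is compact in the norm
$\sum_m\sup_ne^{-\mu|n|/2}|y_n^m|$. It is analytic for $\mathrm{Im}\,\nu>0$,
tends to zero as $\mathrm{Im}\,\nu\to\infty$, and continues analytically
through each interval between thresholds. By the analytic Fredholm theorem,
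(\ref{LS}) is uniquely solvable except on a discrete subset of each such
interval. We call the remaining $\nu$ regular. They form an open set of full
measure. On its compact subsets the $y_j$ are bounded uniformly in $n$.

Take $y=\sum_jc_jy_j$ and $f=\mathsf Fy$. Substituting (\ref{LS}) and using
(\ref{ImG}), we get
\begin{equation}
2\,\mathrm{Im}\langle y^m,f^m\rangle
=\sum_{i:\,m_i=m}\big(|(Sc)_i|^2-|c_i|^2\big).
\label{flux}
\end{equation}
Since $\mathsf F$ is Hermitian, the left sides sum to zero. So $S$ is
unitary, and we may define the total conversion probability
\begin{equation}
R(\nu)=\sum_{m_i=1,\,m_j=0}|S_{ij}|^2=\sum_{m_i=0,\,m_j=1}|S_{ij}|^2 .
\label{R}
\end{equation}
By Lemma 1(a) there are at most two optic waves, so $0\le R\le2$. Torsional
waves decouple from optic ones, so $R=0$ outside $[\nu_1,\nu_2]$.

\subsection{Loss of energy}

In the simulation of \cite{SM} the phonons come from heat baths at the ends
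of the chain. We describe them by the steady state in which the incoming
waves are thermal. For a compact set $K$ of regular frequencies, let $Y(t)$
be the centered real Gaussian solution of (\ref{lin}) with covariance
\begin{equation}
\mathbb E\,Y_n(t)Y_{n'}(t')^T=\mathrm{Re}\int_K\sum_j
y_{j,n}(t)\,y_{j,n'}(t')^\dagger\,\frac{d\nu}{\pi\zeta_j}.
\label{cov}
\end{equation}
If $F=0$ and $K$ exhausts the regular frequencies, this becomes
$D^{-1}\cos[D^{1/2}(t-t')]$. That is the harmonic Gibbs state with $k_BT=1$.

Let $Y^N$ be the data $(Y(0),\dot Y(0))$, cut off to $|n|\le N$. Let $z(t)$
be the phase-space trajectory of the full Hamiltonian (\ref{H}) that starts
from $(B(0),\dot B(0))+\sqrt{k_BT}\,Y^N$. To stay where $H$ is analytic, we
replace $Y^N$ by zero if its $\ell^2$ norm exceeds $T^{-1/4}$. This event has
exponentially small probability as $T\to0$. The energy of the breather is
measured on the mean motion:
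\[
E(t)=H\big(\mathbb E\,z(t)\big).
\]

\noindent{\bf Theorem 1.} {\it
Let $B$ be a DB satisfying (\ref{win}), and let $t$ be any positive multiple
of its period. As $K$ exhausts the regular frequencies,
\begin{equation}
\lim_{K}\lim_{N\to\infty}\lim_{T\to0}\frac{E(0)-E(t)}{k_BT\,t}
=\mathcal P:=\frac{\omega^2}{2\pi}\int_{\nu_1}^{\nu_2}
\frac{R(\nu)\,d\nu}{\nu(\nu+\omega)} .
\label{P}
\end{equation}
Whatever the amplitude of the breather,
\begin{equation}
0\le\mathcal P\le\frac{\omega}{\pi}
\ln\frac{\nu_2(\nu_1+\omega)}{\nu_1(\nu_2+\omega)} .
\label{bound}
\end{equation}}

\noindent{\it Proof.}
Fix $K$, $N$ and $t$. Let $Y^N(t)$ solve (\ref{lin}) with the data $Y^N$.
The flow is smooth near the breather orbit. So $z(t)$ differs from the
breather by $\sqrt{k_BT}\,(Y^N(t),\dot Y^N(t))+O(T\|Y^N\|_2^2)$, and
$\mathbb E\,z(t)$ differs from it by $O(T)$. Expand $H$ about
$\mathbb E\,z(t)$. The linear term has zero mean, and hence
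\[
\mathbb E\,H(z(t))=E(t)+\tfrac12k_BT\,\mathbb E\big[\|\dot Y^N\|_2^2
+\langle Y^N,(D+F)Y^N\rangle\big](t)+O(T^{3/2}).
\]
The left side is constant in time. By (\ref{lin}), the bracket has time
derivative $\langle Y^N,\dot FY^N\rangle$. Therefore
\[
\lim_{T\to0}\frac{E(0)-E(t)}{k_BT}
=\frac12\int_0^t\mathbb E\langle Y^N,\dot FY^N\rangle\,dt' .
\]
The linear flow and the form $\dot F$ are bounded in the norm
$\|e^{-\mu|n|/2}y\|_2$. In this norm the cut-off data converge in mean
square. So the limit $N\to\infty$ replaces $Y^N$ by $Y$.

For a scattering state, with $f=\mathsf Fy_j$, the average over a period is
\[
\overline{\langle y_j,\dot Fy_j\rangle}
=-i\omega\sum_{m,m'}(m-m')\langle y_j^m,F_{m-m'}y_j^{m'}\rangle
=2\omega\sum_mm\,\mathrm{Im}\langle y_j^m,f^m\rangle
=\omega\Big(\sum_{m_i=1}|S_{ij}|^2-m_j\Big).
\]
The last step uses (\ref{flux}). By unitarity and (\ref{R}), these averages
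sum to $\omega R$ over the waves with $m_j=0$, and to $-\omega R$ over those
with $m_j=1$. With the weights of (\ref{cov}), the loss per unit time,
divided by $k_BT$, is
\begin{equation}
\frac{\omega}{2\pi}\int_KR(\nu)\Big(\frac1\nu-\frac1{\nu+\omega}\Big)d\nu .
\label{land}
\end{equation}
Since $0\le R\le2$, both (\ref{P}) and (\ref{bound}) follow. $\square$

\medskip
Formula (\ref{land}) is of the Landauer type familiar from Floquet
scattering of electrons \cite{MB}. It equals the outgoing minus the incoming
flux of phonon energy. The decrease of $E(t)$ is thus a real emission of
energy. Conversion in the two directions is equally probable, but the
acoustic waves carry more action, and each unit of converted action costs
the breather the energy $\omega$. For $\omega=820.5$ cm$^{-1}$, the bound
(\ref{bound}) is $\mathcal P<112$ ps$^{-1}$.

\section{Decay rate of small breathers}

From now on $\omega_a$, $\omega_o$ and their derivatives, written without an
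argument, are the values (\ref{res}). We define
\begin{equation}
\sigma=\frac{ga}{4\sqrt{\omega_a\omega_o|\omega_a'|\omega_o'}}=0.458,\qquad
\bar c=\frac{|\omega_a'|\omega_o'}{|\omega_a'|+\omega_o'}=6.018 .
\label{sigma}
\end{equation}

\noindent{\bf Theorem 2.} {\it
Consider the DBs of Lemma 2 as $\epsilon\to0$. For fixed $\xi$, along regular
frequencies,
\begin{equation}
R(\nu_*+2\bar c\,\epsilon\xi)\to
\frac{2\sinh^2\pi\sigma}{\cosh^2\pi\xi+\sinh^2\pi\sigma}.
\label{Rlim}
\end{equation}
The relative loss rate converges:
\begin{equation}
\frac{\mathcal P}{E}\to\Gamma
=\frac{g^2}{4\omega_a^2\omega_o^2(|\omega_a'|+\omega_o')}\,
\frac{\tanh\pi\sigma}{\pi\sigma}.
\label{Gamma}
\end{equation}
In physical units, $k_B\Gamma=3.03\times10^{-3}$ {\rm ps}$^{-1}${\rm K}$^{-1}$.}

\medskip\noindent{\it Proof.}
Only planar waves and regular $\nu\in[\nu_1,\nu_2]$ matter. The sign
$\lesssim$ hides constants independent of $\epsilon$ and $\nu$. The
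total variation of a sequence $A$ means $\sum_n|A(n+1)-A(n)|$.

\smallskip{\it Step 1: two harmonics.}
By (\ref{B}), $F_{\pm1}$ equals
\[
Q=\tfrac12\epsilon a\sech(\epsilon n)\,D^{(1)}
\]
up to $O(\epsilon^2e^{-\epsilon|n|/2})$. The other $F_k$ obey the same error
bound, summed over $k$. Thus $\mathsf F$ has norm $O(\epsilon)$ on
$\ell^\infty$, and norm $O(1)$ from $\ell^\infty$ to $\ell^1$. The errors
have norm $O(\epsilon)$ from $\ell^\infty$ to $\ell^1$.

For $m\ne0,1$ the $G^m$ are uniformly bounded on $\ell^\infty$. These
harmonics therefore have total size
$\lesssim\epsilon(\|y^0\|_\infty+\|y^1\|_\infty)$.

By Lemma 1(a), $\nu+\omega$ stays in a compact part of the open optic band.
So there are two optic waves $\phi_\pm$, with wave numbers $\pm k(\nu)$, and
(\ref{G}) holds for $G^1$ with uniform bounds. We use the second form of
(\ref{R}) and take the incoming wave $\phi_+$. The wave $\phi_-$ gives the
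same result by reflection. Equation (\ref{LS}) becomes
\begin{equation}
y^1=\phi_+-G^1(Qy^0+h^1),\qquad y^0=-G^0(Qy^1+h^0),\qquad
\|h^m\|_1\lesssim\epsilon(\|y^0\|_\infty+\|y^1\|_\infty).
\label{two}
\end{equation}

{\it Step 2: a uniform bound.}
Put $\Delta=|\omega_a(k)-\nu|$ and $\Theta(\nu)=1+\sup_{n,n'}|G^0_{nn'}|$.
We claim that
\begin{equation}
R(\nu)\lesssim\min\big\{1,(\epsilon\Theta/\Delta)^2\big\}.
\label{off}
\end{equation}
Let $\mathcal N=1+\|y^0\|_\infty$. By (\ref{two}),
$\|y^1\|_\infty\lesssim\mathcal N$. By (\ref{G}),
\[
y^1=A_+(n)\phi_++A_-(n)\phi_-+\tilde y ,
\]
where $\|\tilde y\|_1$ and the supremum and total variation of $A_\pm$ are
all $\lesssim\mathcal N$. Consequently
$Qy^1+h^0=\sum_\pm\Psi_\pm(n)e^{\pm ikn}$, up to a term of $\ell^1$ norm
$\lesssim\epsilon\mathcal N$. The vectors $\Psi_\pm$ decay exponentially.
Their supremum and total variation are $\lesssim\epsilon\mathcal N$.

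Set $\eta_\pm=(\hat D(\pm k)-\nu^2)^{-1}\Psi_\pm(n)e^{\pm ikn}$. The inverse
matrix has norm $\lesssim1/\Delta$. Since $D$ has finite range,
$(D-\nu^2)\eta_\pm$ equals $\Psi_\pm e^{\pm ikn}$ up to a term of $\ell^1$
norm $\lesssim\epsilon\mathcal N/\Delta$. Also
$G^0(D-\nu^2)\eta_\pm=\eta_\pm$, and $G^0$ maps $\ell^1$ to $\ell^\infty$
with norm at most $\Theta$. It follows that
\[
\|y^0\|_\infty\lesssim(\epsilon\Theta/\Delta)\,(1+\|y^0\|_\infty).
\]
When $\epsilon\Theta/\Delta$ is small, this gives
$\|y^0\|_\infty\lesssim\epsilon\Theta/\Delta$. As $n\to\pm\infty$, $y^0$ is a
sum of outgoing waves $S_{i+}\phi_i$ with distinct wave numbers. Averaging
$|y^0_n|^2$ over $n$, and using that group velocities are bounded, we get
$\sum_{m_i=0}|S_{i+}|^2\lesssim\|y^0\|_\infty^2$. Together with $R\le2$, this
proves (\ref{off}).

The function $\Theta$ does not depend on $\epsilon$, and it is integrable.
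Indeed, let $\omega_a^2(q)-\nu_c^2$ have a zero of order $p$ at a threshold
$\nu_c$. The nearby poles of the Fourier integral for $G^0$ then have
residues $O(|\nu-\nu_c|^{-1+1/p})$, and the shifted contour contributes
$O(1)$.

By Lemma 1(b), $\Delta\gtrsim|\nu-\nu_*|-O(\epsilon^2)$. Outside a fixed
neighborhood of $\nu_*$, (\ref{off}) shows that $R/\epsilon\lesssim\Theta$
and that $R/\epsilon\to0$ almost everywhere. This region contributes
$o(\epsilon)$ to $\int R\,d\nu$. Near $\nu_*$, $\Theta$ is bounded by Lemma
1(c), so
\begin{equation}
R(\nu_*+2\bar c\,\epsilon\xi)\lesssim(1+\xi^2)^{-1}.
\label{dom}
\end{equation}

{\it Step 3: the resonance.}
Fix $\xi$, and let the constants now depend on it. Put
$\mathcal M=1+\|y^0\|_\infty+\|y^1\|_\infty$. By Lemma 1(c) there are six
propagating waves. Formula (\ref{G}) gives
$y^m=\sum_{m_j=m}A_j(n)\phi_j+O(\epsilon\mathcal M)$ in $\ell^\infty$, where
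\begin{equation}
A_j(n)=\delta_{j+}-i\sum_{n'}\chi_j(n-n')\,\phi_j(n')^\dagger
\big(Qy^{1-m_j}+h^{m_j}\big)_{n'} .
\label{amp}
\end{equation}
The supremum and total variation of each $A_j$ are $\lesssim\mathcal M$.

Insert the expansion of $y^{1-m_j}$ into (\ref{amp}). If the wave numbers of
two waves stay apart, summation by parts shows that their term is
$O(\epsilon\mathcal M)$. This leaves only the optic--acoustic pair near $q_*$
and its mirror image near $-q_*$. The two acoustic amplitudes near $\pm q'$
are $O(\epsilon\mathcal M)$.

For the pair near $q_*$, the optic wave number exceeds the acoustic one by
$(\nu-\nu_*)/\bar c+O(\epsilon^2)=2\epsilon\xi+O(\epsilon^2)$. By (\ref{g})
and (\ref{sigma}), the coupling $\phi_o^\dagger Q\phi_a$ at $x=\epsilon n$ is
$\epsilon\sigma e^{-2i\xi x}\sech x$, up to an error of $\ell^1$ norm
$O(\epsilon)$. Regard the two amplitudes as step functions of $x$. Up to
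$O(\epsilon\mathcal M)$ in the supremum norm, they satisfy
\begin{equation}
\psi_o(x)=1-i\sigma\int_{-\infty}^xe^{-2i\xi x'}\sech x'\,\psi_a\,dx',\qquad
\psi_a(x)=-i\sigma\int_x^\infty e^{2i\xi x'}\sech x'\,\psi_o\,dx' .
\label{ZS}
\end{equation}
The mirror pair satisfies the reflected system without the source term.

The integral operator in (\ref{ZS}) is compact on $L^\infty$. The associated
differential equations conserve $|\psi_o|^2-|\psi_a|^2$. A solution without
source has $\psi_o(-\infty)=\psi_a(+\infty)=0$. Hence
$|\psi_o(+\infty)|^2=-|\psi_a(-\infty)|^2$, and the solution vanishes. So the
system has a bounded inverse, and $\mathcal M\lesssim1+\epsilon\mathcal M$.
Thus $\mathcal M$ is bounded. The amplitudes of the resonant pair are within
$O(\epsilon)$ of the solution of (\ref{ZS}), and all others are
$O(\epsilon)$.

\smallskip{\it Step 4: solution of the limit problem.}
System (\ref{ZS}) is a Zakharov--Shabat problem, as is usual for three-wave
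interactions \cite{KRB}. For a $\sech$ potential it is solved by a classical
substitution \cite{RZ}. Eliminating $\psi_a$ and putting
$\tau=(1-\tanh x)/2$, we obtain
\[
\tau(1-\tau)\,\partial_\tau^2\psi_o
+\big(\tfrac12-i\xi-\tau\big)\,\partial_\tau\psi_o-\sigma^2\psi_o=0 .
\]
The condition $\psi_a(+\infty)=0$ selects the solution regular at $\tau=0$:
\[
\psi_o=\psi_o(+\infty)\;{}_2F_1\big(i\sigma,-i\sigma;\tfrac12-i\xi;\tau\big).
\]
At $\tau=1$ we have $\psi_o=1$. Gauss's summation formula then gives
\[
|\psi_o(+\infty)|^{-2}
=\frac{\cosh\pi(\xi+\sigma)\cosh\pi(\xi-\sigma)}{\cosh^2\pi\xi}
=1+\frac{\sinh^2\pi\sigma}{\cosh^2\pi\xi}.
\]
The converted fraction is $|\psi_a(-\infty)|^2=1-|\psi_o(+\infty)|^2$. Adding
the two directions of incidence proves (\ref{Rlim}).

With the variable $\tanh\pi\xi$, the right side of (\ref{Rlim}) integrates
over $\xi$ to $4\sigma\tanh\pi\sigma$. By Step 2 and dominated convergence,
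\[
\mathcal P=\frac{\omega_-^2}{2\pi\omega_a\omega_o}\,
8\bar c\,\epsilon\,\sigma\tanh\pi\sigma+o(\epsilon).
\]
Division by $E=\omega_-^2a^2\epsilon+O(\epsilon^2)$ and substitution of
(\ref{sigma}) give (\ref{Gamma}). $\square$

\medskip
The first factor in (\ref{Gamma}) is the result at lowest order in $\sigma$.
It is the golden-rule damping rate, per unit $k_BT$, of the band-edge optic
phonon. The second factor equals $0.621$. It does not tend to one for small
breathers, because the product of their amplitude and width is the constant
$a$. For the same reason, the peak conversion probability
$\tanh^2\pi\sigma=0.80$ does not tend to zero.

We finally compare with the simulation. This step is an extrapolation and
not a theorem. If the breather follows its family adiabatically, then
(\ref{Gamma}) gives $\dot E=-\Gamma k_BT\,E$, with the half-life
\[
t_{1/2}=\frac{\ln2}{\Gamma k_BT}\approx\frac{228\ \text{ps K}}{T}.
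\]
At $10$ K this is $23$ ps, while \cite{SM} reports $20$ ps. The agreement may
be partly accidental. The simulated breather is only about four sites wide,
and Lemma 2 would overestimate its energy almost threefold. However, the
shape constant $a$ enters (\ref{Gamma}) only through the second factor, and
even $a=0$ would give $14$ ps.

\section{Conclusion}

A breather of the PE chain in a flux of thermal phonons loses energy by
converting acoustic waves into optic ones. To first order in the temperature,
the lost power is given by (\ref{P}) and bounded by (\ref{bound}) at every
amplitude. For small breathers the loss is strictly positive and is caused by
phonons in narrow windows at $177$ and $1016$ cm$^{-1}$. Its relative rate
(\ref{Gamma}) is independent of the breather energy and is fixed by the
parameters of the model. Control of the nonlinear dynamics over times of
order $1/T$, which would establish the exponential law itself, remains open.

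\begin{thebibliography}{99}
\bibitem{ST} A. J. Sievers and S. Takeno, Phys. Rev. Lett. {\bf 61}, 970 (1988).
\bibitem{MA} R. S. MacKay and S. Aubry, Nonlinearity {\bf 7}, 1623 (1994).
\bibitem{SM} A. V. Savin and L. I. Manevitch, {\it Discrete breathers in
polyethylene chain}, arXiv:cond-mat/0208496.
\bibitem{MSL} L. I. Manevitch, A. V. Savin, and C.-H. Lamarque, {\it Discrete
optic breathers in zigzag chain: analytical study and computer simulation},
arXiv:nlin/0508013.
\bibitem{CAF} T. Cretegny, S. Aubry, and S. Flach, Physica D {\bf 119}, 73 (1998).
\bibitem{FMF} S. Flach, A. E. Miroshnichenko, and M. V. Fistul, {\it Wave
scattering by discrete breathers}, arXiv:cond-mat/0209427.
\bibitem{JA} M. Johansson and S. Aubry, Phys. Rev. E {\bf 61}, 5864 (2000);
M. Johansson, Phys. Rev. E {\bf 63}, 037601 (2001).
\bibitem{Ru} B. Rumpf, Europhys. Lett. {\bf 78}, 26001 (2007).
\bibitem{RSL} R. Reigada, A. Sarmiento, and K. Lindenberg, Phys. Rev. E
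{\bf 66}, 046607 (2002).
\bibitem{ABF} J. F. R. Archilla, J. Baj\=ars, and S. Flach, {\it Thermal
lifetime of breathers}, arXiv:2411.06044.
\bibitem{Ja} G. James, J. Nonlinear Sci. {\bf 13}, 27 (2003).
\bibitem{BPP} D. Bambusi, S. Paleari, and T. Penati, Appl. Anal. {\bf 89},
1313 (2010).
\bibitem{MB} M. Moskalets and M. B\"uttiker, Phys. Rev. B {\bf 66}, 205320 (2002).
\bibitem{KRB} D. J. Kaup, A. Reiman, and A. Bers, Rev. Mod. Phys. {\bf 51},
275 (1979).
\bibitem{RZ} N. Rosen and C. Zener, Phys. Rev. {\bf 40}, 502 (1932);
J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. {\bf 55}, 284 (1974).
\end{thebibliography}
\end{document}
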